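\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On decay laws of Hamiltonians bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Khalfin's theorem, a probability evolving under a Hamiltonian bounded
from below has a convergent logarithmic integral, which excludes exponential
decay. We study the converse problem. In Section \ref{s2} we prove that for
monotone and piecewise monotone laws there is no other restriction: every
continuous law whose outcome probabilities all satisfy Khalfin's condition is
produced exactly, for all $t\geq 0$, by a positive Hamiltonian, a pure state
and a projective measurement. In Section \ref{s3} we find a further
restriction, involving pairs of times, and give a real analytic example
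showing that the converse fails for general oscillating laws.
\end{abstract}

\section{Introduction. Realizable laws}

Let $H\geq 0$ be a selfadjoint operator in a separable Hilbert space
$\mathcal{H}$, let $\psi$ be a unit vector, and put $\psi_t=e^{-iHt}\psi$. A
measurement with $m$ outcomes is given by positive operators
$E_1,\dots,E_m$ with sum $I$. Performed at time $t$, it has the outcome
probabilities
\begin{equation}
p_j(t)=\langle\psi_t|E_j|\psi_t\rangle,\qquad j=1,\dots,m. \label{law}
\end{equation}
By a \textit{law} we mean a function $p=(p_1,\dots,p_m)$ on $[0,\infty)$ whose
values are probability vectors. It is \textit{realizable} if it has the form
(\ref{law}) for some $H\geq 0$, $\psi$ and $E_j$. A scalar function $q$ is
called realizable if the law $(q,1-q)$ is. Once a realization is chosen, we
use (\ref{law}) for negative $t$ as well. Nothing changes if one allows an
arbitrary lower bound for $H$, or a mixed initial state, which can be
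purified.

The main example is the \textit{decay law} of an unstable system,
$q(t)=\|E\psi_t\|^2$, where $E$ is the projector onto the undecayed states
and $E\psi=\psi$, see \cite{exner}, \cite{fgr}. The survival probability
$|\langle\psi|\psi_t\rangle|^2$ is the special case in which $E$ has rank one.

It was discovered by Khalfin \cite{khalfin} that positivity of the energy
restricts such functions. Extensions of his argument to positive observables
and to open systems are given in \cite{heger}, \cite{beau}, \cite{fl}. We need
the following form: \textit{if $q$ is realizable and not identically zero,
then}
\begin{equation}
\int_{-\infty}^{\infty}\frac{|\log q(t)|}{1+t^2}\,dt<\infty . \label{kh}
\end{equation}
Indeed, let $q(t)=\langle\psi_t|E|\psi_t\rangle$ and $q(t_0)>0$. The function
$f(t)=\langle\psi_{t_0}|E|\psi_t\rangle$ is bounded and analytic in the lower
half-plane, continuous up to the boundary, and $f(t_0)\neq 0$. For every such
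function $\log|f(t)|$ is integrable with the weight $(1+t^2)^{-1}$
(\cite{pw}; \cite{koosis}, Ch.~III), and here $|f|^2\leq q\leq 1$.

Is (\ref{kh}) the only restriction that the existence of a lowest energy
imposes on a decay law? We know of no answer in the literature, even for
monotone laws. The Paley--Wiener theorem \cite{pw} has a converse, which gives
an analytic function with prescribed modulus, but this function need not be a
transition amplitude. When it is proportional to one, the normalization
$q(0)=1$ is in general lost. The classical inverse decay problem
\cite{williams}, \cite{exner} starts from the operator amplitude $Ee^{-iHt}E$
and not from a probability. There are exactly solvable examples, notably the
model of Burgarth and Facchi \cite{bf}, in which a positive Hamiltonian
produces the law $(1+e^{-t})/2$. Manos, Weilenmann and Navascu\'es \cite{mwn}
observe that data at finitely many times can be approximated by reading a
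clock, and characterize such data under additional constraints on the energy.
Approximation does not decide our question, since realizability is not
preserved by uniform limits.

In Section \ref{s2} we show that the answer is positive for all piecewise
monotone laws. In particular, a nonconstant nonincreasing function
$q:[0,\infty)\to[0,1]$ with $q(0)=1$ is the decay law of a positive
Hamiltonian if and only if it is continuous and
\begin{equation}
\int_0^1|\log(1-q(t))|\,dt+\int_1^\infty\frac{|\log q(t)|}{t^2}\,dt<\infty .
\label{mono}
\end{equation}
In Section \ref{s3} we show that for general laws the answer is negative.

The positive result has two ingredients. The first is a passage from bounds to
exact equality by repeated subtraction. We adapt it from the Bernoulli factory
of Keane and O'Brien \cite{ko}, which covers probabilities vanishing at a
polynomial rate. The second is a construction of measurements which
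distinguish two given times, one of them possibly infinite, with an error
vanishing as fast as (\ref{kh}) permits. It uses the free Schr\"odinger
equation and Ingham's construction \cite{ingham} of compactly supported
functions with rapidly decreasing Fourier transforms.

\section{A converse to Khalfin's theorem}
\label{s2}

\begin{theorem}
\label{t1} Let $p$ be a law, and suppose that $[0,\infty)$ splits into
finitely many intervals on each of which every $p_j$ is monotone. Then $p$ is
realizable if and only if it is continuous and, for every $j$, either
$p_j\equiv 0$ or
\begin{equation}
\int_0^\infty\frac{|\log p_j(t)|}{1+t^2}\,dt<\infty . \label{khj}
\end{equation}
\end{theorem}

For a monotone decay law, the conditions (\ref{khj}) for $q$ and $1-q$ amount
to (\ref{mono}). Thus $\exp(-t/\log^a(e+t))$, $a>0$, is realizable exactly for
$a>1$, and $1-\exp(-t^{-a})$ exactly for $a<1$. The function
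$\ell+(1-\ell)e^{-t}$ is realizable for every $0<\ell<1$. No smoothness is
required: the lifetime distribution may be singular continuous.

We deduce the theorem from a statement which does not assume monotonicity.
Let $X=[0,\infty]$ be the compactified half-line. Put $d(t,z)=|t-z|$ for
finite $z$, and $d(t,\infty)=1/t$. A \textit{gauge} is a nonincreasing function
$\omega:(0,\infty)\to[0,\infty)$ which is integrable on $(0,1)$ and tends to
infinity at $0$. If $\omega$ is a gauge, so is $\omega(as)$ for any $a>0$.
Since $s\,\omega(s)\leq\int_0^s\omega\to 0$, we have
\begin{equation}
e^{-a/s}=O\bigl(e^{-\omega(s)}\bigr),\qquad s\to 0, \label{dom}
\end{equation}
for any $a>0$. A function $f$ is \textit{$\omega$-flat at} $z\in X$ if
$f(t)=O(e^{-\omega(d(t,z))})$ as $t\to z$ (from both sides, when $z$ is finite
and $f$ is defined on $\mathbb{R}$).

\begin{theorem}
\label{t2} Let $p$ be a law which extends continuously to $X$, and let each
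$p_j$ have finitely many zeros in $X$. Suppose that there is a gauge $\omega$
such that
\begin{equation}
p_j(t)\geq e^{-\omega(d(t,z))} \label{low}
\end{equation}
for all $t\neq z$ near any zero $z$ of $p_j$. Then $p$ is realizable.
\end{theorem}

\begin{lemma}
\label{l1} (i) Draw independent outcomes from finitely many realizable laws at
the same time $t$, and pass them through a stochastic matrix not depending on
$t$. The resulting law is realizable. In particular, constant laws and finite
products of realizable scalar functions are realizable.

(ii) A countable convex combination of realizable laws is realizable.

(iii) If $p$ is realizable, so is $p(\sigma t+\tau)$ for $\sigma>0$,
$\tau\in\mathbb{R}$.

(iv) Any law continuous on $X$ is a uniform limit of realizable laws
continuous on $X$.
\end{lemma}

\textit{Proof.} For (i) take the tensor product of the states and the sum of
the Hamiltonians. If $\pi(j|x_1,\dots,x_n)$ is the stochastic matrix, put
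\[
E_j=\sum_{x_1,\dots,x_n}\pi(j|x_1,\dots,x_n)\,
E^{(1)}_{x_1}\otimes\dots\otimes E^{(n)}_{x_n}.
\]
For (ii), with weights $c_n$, take the direct sums of the Hamiltonians and of
the measurements, and the vector $\bigoplus_n\sqrt{c_n}\,\psi^{(n)}$. For (iii)
replace $H$ by $\sigma H$ and $\psi$ by $\psi_\tau$.

For (iv), let $H$ be multiplication by $\lambda$ in $L^2(\mathbb{R}_+)$ and
$\psi(\lambda)=e^{-\lambda/2}$. The survival probability is
$r(t)=(1+t^2)^{-1}$, a homeomorphism of $X$ onto $[0,1]$. So the given law is
$G\circ r$ with $G$ continuous on $[0,1]$. The Bernstein polynomials
$\sum_k\binom{N}{k}r^k(1-r)^{N-k}G(k/N)$ converge to it uniformly, and they are
realizable by (i). $\square$

\medskip
The next statement shows that, for laws continuous on $X$, realizability
depends only on the way in which the probabilities vanish. The last step of
its proof is the subtraction scheme of \cite{ko}.

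\begin{proposition}
\label{p1} Let $p,q$ be laws with $m$ outcomes, both continuous on $X$, and let
$q$ be realizable. Suppose that for some $C>0$ and every $j$ we have
$q_j\leq Cp_j$, and that $p_j$ vanishes at all zeros of $q_j$ in $X$. Then $p$
is realizable.
\end{proposition}

\textit{Proof.} We first find a realizable law $v$, continuous on $X$, such
that
\begin{equation}
v_j\leq 2p_j,\qquad j=1,\dots,m. \label{two}
\end{equation}
The function $q_j$ is positive on the compact set $\{p_j\geq 1/(8m)\}$. Hence
there is $0<\gamma<1/m$ such that, for all $j$ and $t$,
\begin{equation}
q_j(t)<2\gamma\quad\Longrightarrow\quad p_j(t)<\frac{1}{8m}. \label{gam}
\end{equation}
Choose $0<\varepsilon\leq 1/(8m)$ and an integer $N$ so that
\begin{equation}
\frac{4C}{\gamma^2N}\leq 2,\qquad
\frac{4\varepsilon}{3}+4^{-N}+\frac{m}{4\gamma^2N}\leq\frac{\gamma}{3C}.
\label{choice}
\end{equation}
By Lemma \ref{l1}(iv) there is a realizable law $u$, continuous on $X$, with
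$|u_j-p_j|\leq\varepsilon$.

Draw a sample of size $N$ from $q(t)$, and an independent sample of size $N$
from $u(t)$. Call an outcome \textit{confirmed} if it occurs more than
$\gamma N$ times in the first sample. At least one outcome is confirmed,
because $\gamma<1/m$. Output the first confirmed outcome occurring in the
second sample; if there is none, output the confirmed outcome with the least
index. The law $v$ of the output is realizable by Lemma \ref{l1}(i). It is a
polynomial in $q$ and $u$, so it is continuous on $X$.

Fix $t$ and $j$. If $q_j\leq\gamma/2$, then by Chebyshev's inequality
\[
v_j\leq\mathrm{Prob}\{j\text{ is confirmed}\}
\leq\frac{Nq_j}{(\gamma N/2)^2}\leq\frac{4C}{\gamma^2N}\,p_j\leq 2p_j .
\]
Now let $q_j>\gamma/2$, so that $p_j>\gamma/(2C)$. By Chebyshev's inequality
again, all outcomes $i$ with $q_i\geq 2\gamma$ are confirmed, except on an event
of probability at most $m/(4\gamma^2N)$. Outside this event, (\ref{gam}) shows
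that the unconfirmed outcomes have total $u$-probability at most
$m(1/(8m)+\varepsilon)\leq 1/4$. Given such a first sample, the output equals
$j$ with probability at most $u_j\sum_{l\geq 0}4^{-l}+4^{-N}$. Therefore, by
(\ref{choice}),
\[
v_j\leq\frac43(p_j+\varepsilon)+4^{-N}+\frac{m}{4\gamma^2N}
\leq\frac43p_j+\frac{\gamma}{3C}\leq 2p_j .
\]
This proves (\ref{two}).

Write $p=\frac14v+\frac34p'$. By (\ref{two}),
$\frac23p_j\leq p'_j\leq\frac43p_j$. Hence $p'$ is a law, continuous on $X$,
and it satisfies the assumptions with the same $q$ and the constant $3C/2$.
Repeating the construction, we get realizable laws $v^{(n)}$ and laws $p^{(M)}$
such that
\[
p=\frac14\sum_{n=0}^{M-1}\Bigl(\frac34\Bigr)^nv^{(n)}
+\Bigl(\frac34\Bigr)^Mp^{(M)} .
\]
Letting $M\to\infty$ and using Lemma \ref{l1}(ii) completes the proof.
$\square$

\medskip
The comparison law $q$ will be assembled from the following measurements. We
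construct them in the last part of this section.

\begin{proposition}
\label{p2} For any gauge $\omega$ and any distinct $z,y\in X$ there is a
realizable scalar function $D_{zy}$ such that $1-D_{zy}$ is $\omega$-flat at
$z$ and $D_{zy}$ is $\omega$-flat at $y$.
\end{proposition}

\textit{Proof of Theorem \ref{t2}.} Let $Z\subset X$ be the finite set of all
zeros of the functions $p_j$, and let $Y=Z\cup\{\infty\}$. Flatness refers to
the gauge in (\ref{low}), and empty products are equal to $1$. For $z\in Y$ put
\[
e_z=\prod_{y\in Y\setminus\{z\}}D_{zy}.
\]
Then $e_z$ is realizable, $1-e_z$ is flat at $z$, and $e_z$ is flat at the
other points of $Y$. Since $\infty\in Y$, each $e_z$ is continuous on $X$.

We also need a function which is flat on $Z$ and has no other zeros. Let
$D=D_{0\infty}$, let $(\sigma_n)_{n\geq 1}$ be dense in $[1/2,1]$, and put
\[
g_z(t)=\sum_{n\geq1}2^{-n}\bigl[1-D(\sigma_n(t-z))\bigr]\quad(z<\infty),
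\qquad
g_\infty(t)=\sum_{n\geq1}2^{-n}D(t/\sigma_n).
\]
These functions are realizable and continuous on $X$. As $\omega$ is
nonincreasing and $\sigma_n\leq 1$, the function $g_z$ is flat at $z$. By
(\ref{kh}), the closed sets $\{D=0\}$ and $\{D=1\}$ contain no intervals.
Moreover, $g_\infty(0)=1$, and $g_z(\infty)=1$ for finite $z$. It follows that
$g_z>0$ on $X\setminus\{z\}$. Thus $g=\prod_{z\in Z}g_z$ is realizable,
continuous on $X$, flat at each point of $Z$ and positive on $X\setminus Z$.

Toss independent coins with success probabilities $g(t)$ and $e_z(t)$,
$z\in Y$. If the $g$-coin fails and exactly one of the other coins succeeds,
say the coin $e_z$, draw the output from the fixed distribution $p(z)$. In all
other cases draw it uniformly from $\{1,\dots,m\}$. The law $q$ of the output
is realizable and continuous on $X$, and $q_j\geq g/m>0$ outside $Z$. For
$z\in Z$,
\[
|q_j(t)-p_j(z)|\leq g(t)+(1-e_z(t))+\sum_{y\in Y\setminus\{z\}}e_y(t),
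\]
and the right side is flat at $z$. In particular $q(z)=p(z)$, so $q_j$ and
$p_j$ have the same zeros. Near such a zero $q_j$ is flat, whence $q_j/p_j$ is
bounded there by (\ref{low}). Away from its zeros $p_j$ is bounded from below.
Therefore $q_j\leq Cp_j$ on $X$, and Proposition \ref{p1} applies. $\square$

\medskip
\textit{Proof of Theorem \ref{t1}.} Necessity follows from (\ref{kh}) and the
continuity of $\psi_t$. For sufficiency, discard the outcomes with
$p_j\equiv 0$, assigning $E_j=0$ to them. Being eventually monotone, $p$
extends continuously to $X$. By (\ref{khj}) no $p_j$ vanishes on an interval.
So $p_j$ can vanish only at the endpoints of the intervals of monotonicity, and
it has finitely many zeros in $X$.

Let $z$ be a zero of $p_j$. On each small one-sided neighbourhood of $z$ in
$X$, the function $-\log p_j(t)$ is a nonincreasing function of $s=d(t,z)$. It
is integrable in $s$ by (\ref{khj}); for $z=\infty$ this uses $|ds|=dt/t^2$.
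Extend each of these finitely many functions of $s$ by zero, and add them to
$\max(0,\log(1/s))$. The sum is a gauge satisfying (\ref{low}), so Theorem
\ref{t2} applies. $\square$

\medskip
\textbf{Remark.} Every realizable law can be realized with $H=-\Delta$ in
$L^2(\mathbb{R}^3)$ and with projectors $E_j$. To see this, adjoin as an
unmeasured tensor factor the system used in Lemma \ref{l1}(iv). The spectral
measure of $\psi$ becomes absolutely continuous. The cyclic subspace
$\mathcal{H}_0$ of $\psi$ can then be identified with a reducing subspace of
$-\Delta$ of infinite codimension, and the law depends only on the compressions
of the $E_j$ to $\mathcal{H}_0$. By Naimark's theorem these are compressions of
orthogonal projectors with sum $I$ in a larger separable space. Enlarging it
further, we can make all the projectors of infinite rank and $\mathcal{H}_0$ of
infinite codimension, and identify the space with $L^2(\mathbb{R}^3)$.

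If $p_1(0)=1$, then $E_1\psi=\psi$, so $p_1$ is a decay law in the sense of the
Introduction. Moreover, the space can then be written as
$\mathbb{C}^m\otimes\mathcal{K}$, with $E_j=|j\rangle\langle j|\otimes I$ and
$\psi=|1\rangle\otimes\xi$. So (\ref{mono}) also characterizes the monotone
survival probabilities of a qubit coupled to an environment, with a product
initial state and total energy bounded from below.

\medskip
It remains to prove Proposition \ref{p2}. We write
$\hat f(k)=\int f(x)e^{-ikx}dx$ and $P=-i\,d/dx$, so that $\hat f(P)$ is
convolution with $f$. Put $c=1/160$. The first lemma is a version of the result
of \cite{ingham}.

\begin{lemma}
\label{l2} For any gauge $\omega$ there is an even probability density $\beta$,
vanishing outside $[-1,1]$, such that for some constant $C$
\begin{equation}
|\hat\beta(k)|\leq C(1+|k|)^{-2}e^{-\omega(c/|k|)},\qquad k\neq0. \label{ing}
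\end{equation}
\end{lemma}

\textit{Proof.} The function $w(r)=\omega(c/r)+2\log(1+r)$ increases to
infinity, and $\int_1^\infty w(r)r^{-2}dr<\infty$. For $n\geq1$ let
$r_n=\inf\{r\geq 1:w(r)\geq n\}$. Then
\[
\sum_n\frac1{r_n}=\int_1^\infty\#\{n:r_n<r\}\,\frac{dr}{r^2}
\leq\int_1^\infty\frac{w(r)}{r^2}\,dr<\infty .
\]
Choose $n_0$ with $\sum_{n>n_0}e/r_n\leq 1$. Let $\beta$ be the density of the
sum of independent random variables distributed uniformly on
$[-e/r_n,e/r_n]$, $n>n_0$. Then
\[
\hat\beta(k)=\prod_{n>n_0}\frac{\sin(ek/r_n)}{ek/r_n}.
\]
If $|k|\geq 1$ and $n\leq w(|k|)$, then $r_n\leq|k|$, and the corresponding
factor is at most $1/e$ in modulus. Hence
$|\hat\beta(k)|\leq e^{n_0+1-w(|k|)}$ for $|k|\geq1$. For $|k|<1$ the estimate
(\ref{ing}) follows from $|\hat\beta|\leq1$. $\square$

\medskip
The second lemma says that, for small $t$ and momenta up to $c/|t|$, the free
evolution is exponentially close to an operator of finite range.

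\begin{lemma}
\label{l3} For every real $t\neq 0$ there is an integrable function $\kappa_t$,
vanishing outside $[-1,1]$, such that for real $k$
\begin{equation}
|e^{-itk^2}-\hat\kappa_t(k)|\leq
\begin{cases}
17\,e^{-c/|t|}, & |k|\leq c/|t|,\\
17, & |k|>c/|t|.
\end{cases} \label{ker}
\end{equation}
\end{lemma}

\textit{Proof.} Put $K=1/(16|t|)$ and consider the entire functions
\[
G(k)=\frac1{\sqrt{\pi K}}\int_{-2K}^{2K}e^{-(k-s)^2/K}ds,\qquad
\Theta(k)=e^{-itk^2}G(k).
\]
For real $\xi$ we have $0\leq G(\xi)\leq 1$. For $|\xi|\leq K$ we have
$1-G(\xi)\leq\mathrm{erfc}\sqrt K\leq e^{-K}$. Also
$|G(\xi+i\eta)|\leq e^{\eta^2/K}G(\xi)$ and
$|e^{-it(\xi+i\eta)^2}|=e^{2t\xi\eta}$. So for $|\eta|\leq K/4$
\[
|\Theta(\xi+i\eta)|\leq e^{K/16}e^{|\xi|/32}G(\xi).
\]
The function $G$ is the convolution of the indicator of $[-2K,2K]$ with a
Gaussian density of variance $K/2$, which gives
\[
\int e^{|\xi|/32}G(\xi)\,d\xi\leq 4Ke^{K/16}\cdot 2e^{K/4096}.
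\]
Consequently $\int|\Theta(\xi+i\eta)|\,d\xi\leq 8Ke^{K/7}$.

Let $\theta$ be the inverse Fourier transform of $\Theta$. In the strip
$|\eta|\leq K/4$ the function $\Theta$ has Gaussian decay, so the line of
integration can be moved to $\eta=(K/4)\,\mathrm{sgn}\,x$. We obtain
\[
|\theta(x)|\leq 2Ke^{K/7-K|x|/4},\qquad
\int_{|x|>1}|\theta(x)|\,dx\leq 16e^{-K/10}.
\]
Let $\kappa_t$ be the restriction of $\theta$ to $[-1,1]$. Then
$|e^{-itk^2}-\hat\kappa_t(k)|\leq 1-G(k)+16e^{-K/10}$. Since $K/10=c/|t|$, this
implies (\ref{ker}). $\square$

\medskip
\textit{Proof of Proposition \ref{p2}.} We may interchange $D_{zy}$ with
$1-D_{zy}$, change time by Lemma \ref{l1}(iii), and replace $\omega(s)$ by
$\omega(as)$. (A shift of time by $z$ changes $d(t,\infty)$ by a factor at most
$2$ for large $t$.) It is therefore enough to treat, for every gauge, the pairs
$(z,y)=(0,64/\pi)$ and $(z,y)=(0,\infty)$.

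Take $\beta$ from Lemma \ref{l2}; by (\ref{ing}) it is square integrable. We
consider $H=P^2$ both on the line and on the circle $\mathbb{R}/16\mathbb{Z}$.
In both cases let $J$ be multiplication by the indicator of $[-2,2]$. The
function $\hat\kappa_t(P)\beta=\kappa_t*\beta$ vanishes outside $[-2,2]$. Hence,
by (\ref{ker}),
\[
\|(I-J)e^{-iHt}\beta\|\leq\|(e^{-itP^2}-\hat\kappa_t(P))\beta\|
\leq 17e^{-c/|t|}\|\beta\|+17\,\|1_{\{|P|>c/|t|\}}\beta\| .
\]
On the circle the Fourier coefficients of $\beta$ are $\hat\beta(\pi n/8)/16$.
So in both cases (\ref{ing}) and (\ref{dom}) give
\begin{equation}
\|(I-J)e^{-iHt}\beta\|=O\bigl(e^{-\omega(|t|)}\bigr),\qquad t\to 0.
\label{short}
\end{equation}

\textit{Two finite times.} On the circle put
$D(t)=\|Je^{-iHt}\beta\|^2/\|\beta\|^2$. By (\ref{short}), $1-D$ is flat at
$0$. The eigenvalues of $P$ are $\pi n/8$, $n\in\mathbb{Z}$. For $T=64/\pi$ the
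operator $e^{-iHT}$ multiplies the $n$-th harmonic by $e^{-i\pi n^2}=(-1)^n$,
so it is translation by $8$ (the Talbot revival). The translated arc $[6,10]$ is
disjoint from $[-2,2]$, whence
\[
\|Je^{-iH(T+t)}\beta\|\leq\|(I-J)e^{-iHt}\beta\| .
\]
By (\ref{short}), $D$ is flat at $T$.

\textit{Zero and infinity.} We now work on the line. The slow components of
$\beta$ prevent fast decay. We remove them both from the state and from the
subspace on which the measurement projects. Let $\chi=1_{[-3,3]}*\beta$,
regarded as a function of momentum. Then $0\leq\chi\leq1$, $\chi=1$ on
$[-2,2]$, and $\chi=0$ outside $[-4,4]$. Moreover $\chi=\hat\varphi$, where
\[
\varphi(x)=\frac{\sin 3x}{\pi x}\,\hat\beta(x),\qquad
|\varphi|\leq|\hat\beta| .
\]
Put $A=(I-\chi(P))^{1/2}$. The operator $J\chi(P)J$ is a positive
Hilbert--Schmidt contraction. It does not have the eigenvalue $1$, because the
Fourier transform of a corresponding eigenvector would be entire and would
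vanish outside $[-4,4]$. Hence there is $\delta>0$ such that
\begin{equation}
\|Af\|\geq\delta\|f\|,\qquad f\in\mathrm{Ran}\,J. \label{below}
\end{equation}
Thus the subspace $A\,\mathrm{Ran}\,J$ is closed. Let $E$ be the projector onto
it, and put
\[
D(t)=\|Ee^{-iHt}A\beta\|^2/\|A\beta\|^2 .
\]
Since $A$ commutes with $H$, $\|A\|\leq1$ and $(I-E)AJ=0$, we have
\[
\|(I-E)e^{-iHt}A\beta\|\leq\|(I-J)e^{-iHt}\beta\| ,
\]
so $1-D$ is flat at $0$ by (\ref{short}).

By (\ref{below}), for any vector $\xi$,
\[
\|E\xi\|=\sup_{0\neq f\in\mathrm{Ran}\,J}
\frac{|\langle Af|\xi\rangle|}{\|Af\|}\leq\delta^{-1}\|JA\xi\| .
\]
Therefore
\begin{equation}
\|Ee^{-iHt}A\beta\|\leq\delta^{-1}\|Je^{-iHt}h\|,\qquad
h=A^2\beta=\beta-\varphi*\beta . \label{red}
\end{equation}
The function $h$ belongs to $L^1\cap L^2$, and $\hat h$ vanishes on $[-2,2]$.
The formula for the free propagator gives, for $t>0$,
\[
|(e^{-iHt}h)(x)|=\frac1{\sqrt{4\pi t}}
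\left|\int e^{is^2/(4t)}\,e^{-ixs/(2t)}\,h(s)\,ds\right| .
\]
Let $|x|\leq 2$, $t\geq 1$ and $\tau=-1/(4t)$. If the factor
$e^{is^2/(4t)}=e^{-i\tau s^2}$ is replaced by $\hat\kappa_\tau(s)$, the integral
becomes
\[
\int_{-1}^1\kappa_\tau(k)\,\hat h\Bigl(k+\frac{x}{2t}\Bigr)\,dk=0 .
\]
By (\ref{ker}), the original integral is therefore at most
\[
17e^{-4ct}\|h\|_1+17\int_{|s|>4ct}|h(s)|\,ds
\]
in modulus. As $\beta$ is a probability density on $[-1,1]$, for large $t$ we
have
\[
\int_{|s|>4ct}|h|\leq\int_{|s|>4ct-1}|\varphi|
\leq\int_{|s|>ct}|\hat\beta|=O\bigl(e^{-\omega(1/t)}\bigr).
\]
Together with (\ref{dom}) and (\ref{red}), this shows that $D$ is flat at
$\infty$. $\square$

\section{Beyond monotone laws}
\label{s3}

\subsection{A restriction involving pairs of times}

Khalfin's condition treats each outcome separately. The overlap of the states
at two times depends only on the difference of these times, and this gives a
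condition which couples the outcomes. For a law $p$ put
\[
F(u)=\inf_{s\geq 0}\,\sum_{j=1}^m\sqrt{p_j(s)\,p_j(s+u)},\qquad u\geq0.
\]

\begin{theorem}
\label{t3} For every realizable law,
\begin{equation}
\int_0^\infty\frac{|\log F(u)|}{1+u^2}\,du<\infty . \label{pair}
\end{equation}
This condition does not follow from (\ref{khj}). The real analytic function
\begin{equation}
q(t)=\frac{\cos^2(e^t-1)}{1+t^2} \label{ex}
\end{equation}
has $q(0)=1$ and $q(\infty)=0$, and both $q$ and $1-q$ satisfy (\ref{khj}), but
$q$ is not realizable.
\end{theorem}

\textit{Proof.} We use the standard bound of an overlap by the classical
fidelity; monotonicity of fidelity is applied with $s=0$ in \cite{beau}. For
every $s\geq0$,
\[
|\langle\psi|\psi_u\rangle|
=\Bigl|\sum_j\langle\psi_s|E_j|\psi_{s+u}\rangle\Bigr|
\leq\sum_j\sqrt{p_j(s)\,p_j(s+u)} .
\]
Thus $|\langle\psi|\psi_u\rangle|\leq F(u)\leq 1$, and (\ref{pair}) follows from
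(\ref{kh}) applied to the survival probability.

For the function (\ref{ex}) we have $1-q(t)\geq t^2/(1+t^2)$, so $1-q$
satisfies (\ref{khj}). The substitution $x=e^t$ shows that the integrals of
$|\log\cos^2(e^t-1)|$ over $[n,n+1]$ are bounded in $n$. Hence $q$ satisfies
(\ref{khj}) too. On the other hand,
\[
1-q(s)\leq s^2+(e^s-1)^2\leq 5s^2,\qquad 0\leq s\leq 1.
\]
Let $u\geq 2$. Since $e^{u+s}-e^u\geq se^u$, there is $s\leq\pi e^{-u}<1$ with
$q(u+s)=0$. Using this $s$ in the definition of $F$, we get
\[
F(u)\leq\sqrt{1-q(s)}\leq\sqrt5\,\pi e^{-u},
\]
which contradicts (\ref{pair}). $\square$

\medskip
The same obstruction can occur on a bounded time interval. Let
$\mathcal{C}\subset[0,1]$ be the middle-third Cantor set. Let $d_1(t)$ and
$d_0(t)$ be the distances from $t$ to $\mathcal{C}$ and to $\mathcal{C}+2$, and
put $q=d_0/(d_0+d_1)$. This function is Lipschitz, and $q(0)=1$. Both $q$ and
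$1-q$ satisfy (\ref{khj}), since $\mathcal{C}$ has $2^{n-1}$ gaps of length
$3^{-n}$. But $q=1$ on $\mathcal{C}$, $q=0$ on $\mathcal{C}+2$, and
$(\mathcal{C}+2)-\mathcal{C}=[1,3]$. So $F=0$ on $[1,3]$, and $q$ is not
realizable.

\subsection{Projectors of rank one}

A survival probability $|\langle\psi|\psi_t\rangle|^2$ is a positive definite
function, so Theorem \ref{t1} cannot hold with $E$ required to have rank one.
For logarithmically convex laws, however, the converse survives. The argument
is an elementary combination of P\'olya's representation of concave functions
with the L\'evy--Khintchine formula, see \cite{feller}.

\begin{proposition}
\label{p3} Let $\phi\geq0$ be continuous and concave on $[0,\infty)$, with
$\phi(0)=0$. Then $e^{-2\phi}$ is the survival probability of a vector under a
positive Hamiltonian if and only if
$\int_0^\infty\phi(t)(1+t^2)^{-1}dt<\infty$.
\end{proposition}

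\textit{Proof.} Necessity is (\ref{kh}). If the integral converges, the right
derivative of $\phi$ decreases to $0$. Hence
$\phi(t)=\int\min(t,s)\,\rho(ds)$ for a positive measure $\rho$ on $(0,\infty)$.
From the identity
\[
\min(t,s)=\frac2\pi\int_0^\infty
\frac{(1-\cos\lambda t)(1-\cos\lambda s)}{\lambda^2}\,d\lambda
\]
we obtain $\phi(t)=\int(1-\cos\lambda t)\,\nu(d\lambda)$, with a positive
measure $\nu$ on $(0,\infty)$. By Tonelli's theorem,
\[
\frac\pi2\int(1-e^{-\lambda})\,\nu(d\lambda)
=\int_0^\infty\frac{\phi(t)}{1+t^2}\,dt<\infty .
\]
So $\nu$ is the L\'evy measure of an infinitely divisible probability measure
$\mu$ on $[0,\infty)$ (\cite{feller}, XIII.7), for which
\[
\int e^{-i\lambda t}\mu(d\lambda)
=\exp\Bigl(-\int(1-e^{-i\lambda t})\,\nu(d\lambda)\Bigr).
\]
The modulus of this function is $e^{-\phi(t)}$. It remains to take for $H$
multiplication by $\lambda$ in $L^2(\mu)$, and $\psi=1$. $\square$

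\medskip
\textbf{Remark.} We do not obtain a criterion for arbitrary oscillating laws,
nor for arbitrary survival probabilities of rank one. Our results also make no
claim about moments of the energy, and in general these cannot be finite. If
$E\psi=\psi$ and the mean energy is finite, then
$1-q(t)\leq\|\psi_t-\psi\|^2=o(t)$. So a decay law with a linear onset requires
infinite mean energy, cf.\ \cite{naka}.

\end{document}
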